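# The Chow ring of the stack of hyperelliptic curves of even genus, from four binomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Edidin–Fulghesu presentation of the integral Chow ring of the stack of smooth hyperelliptic curves of even genus $g$. The two relations are immediate, and restriction to four families of binomials shows that there are no others. Among fields of characteristic different from 2, the presentation holds exactly when the characteristic does not divide $g(g+1)(2g+1)$. This adds many small characteristics to the original statement, but excludes one that it allowed, namely $2g+1$. In that characteristic the original statement is false, and we compute the correct ring.

## 1. Introduction

Let $g\ge 2$ be even, let $k$ be a field of characteristic different from 2, and let $\mathcal H_g$ be the stack of smooth hyperelliptic curves of genus $g$ over $k$. In the graded ring $R=\mathbb Z[c_1,c_2]$, with $\deg c_i=i$, put
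$$
\delta=-2(2g+1)c_1,\qquad q=g(g-1)c_1^2-4g(g+1)c_2,\qquad J=(\delta,q).
$$

### Previous results

Vistoli [V] computed $A^*(\mathcal H_2)=A^*(\mathcal M_2)$. Arsie and Vistoli [AV] presented $\mathcal H_g$ as a quotient of the space of binary forms of degree $n=2g+2$ with distinct roots, and computed its Picard group. Edidin and Fulghesu [EF, Theorem 1.1] obtained $A^*(\mathcal H_g)=R/J$, stated for characteristic 0 or greater than $2g$.

The difficulty is to show that there are no further relations. Following Vistoli, Edidin and Fulghesu cover the discriminant by an equivariant envelope made of the maps
$$
\mathbb P^r\times\mathbb P^{n-2r}\to\mathbb P^n,\qquad (f,h)\mapsto f^2h,\qquad 1\le r\le n/2 .
$$
The $r$-th map contributes $r+1$ relations. They reduce all of these to two by expanding products of diagonals in $(\mathbb P^1)^n$ and checking divisibilities of factorials. Finally they eliminate the relation introduced by projectivizing. Later work on related stacks [FV, DL, CL] builds on this method, and I know of no earlier proof of the theorem that avoids it.

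Cela and Landi [CL, Introduction] observed, using an example of Tarini, that these maps do not form an envelope in characteristic $2g+1$. They therefore work in characteristic 0 or greater than $2g+2$.

### What is new

**Theorem A.** *If $2g(g+1)(2g+1)$ is nonzero in $k$, then*
$$
A^*(\mathcal H_g)=\mathbb Z[c_1,c_2]\big/\big(2(2g+1)c_1,\ g(g-1)c_1^2-4g(g+1)c_2\big).
$$

The main contribution is the proof, given in §3. It uses no envelope, stratification, projectivization or localization formula. A relation on the space of forms with distinct roots must also hold on each of four families of binomials, and reading off its coefficients then finishes the argument.

Theorem A covers characteristic 0 and every characteristic greater than $2g$ except $2g+1$. That exception cannot be removed.

**Theorem B.** *Suppose $k$ has odd characteristic $p$.*

1. *If $p$ divides $g(g+1)(2g+1)$, then $A^*(\mathcal H_g)\not\cong R/J$.*
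2. *If $p=2g+1$, then $A^*(\mathcal H_g)=R/(\delta,\ q,\ 2c_1^{2g})$.*

For example, $A^*(\mathcal M_2)$ has the extra relation $2c_1^4=0$ in characteristic 5. Thus Theorem A proves the statement of [EF] in every case in which it is true, and Theorem B corrects the remaining case. The proof of Theorem A does not use Theorem B.

**Sources of ideas.** The passage to the maximal torus and the two torus relations in Step 1 come from [EF]. Restricting equivariant classes to orbits with symmetry is a familiar technique, for instance in Rimányi's work on Thom polynomials [R]. The closest precedent is Zeng's computation of $K_0(\mathcal H_g)$ in characteristic 0 [Z], which excludes further $K$-theoretic relations by restricting to stabilizers of binary forms. That paper quotes the Chow ring from [EF].

## 2. Setup

Put $n=2g+2$. Let $V$ be the space of binary forms
$$
f=\sum_{i=0}^n a_i\,x^{n-i}y^i .
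$$
Let $\Delta\subset V$ be the reduced hypersurface on which the discriminant vanishes, and let $U=V\smallsetminus\Delta$. The hypersurface $\Delta$ is irreducible, since it is the image of the map $(\ell,h)\mapsto \ell^2h$, with $\ell$ linear and $h$ of degree $n-2$.

Let $G=\mathrm{GL}_2$ act on $V$ by $A\cdot f=\det(A)^g\,f\circ A^{-1}$. Like [EF], we start from the isomorphism
$$
\mathcal H_g\cong[U/G],
$$
which holds for even $g$ in characteristic different from 2 [AV, Corollary 4.7]. Thus $A^*(\mathcal H_g)=A_G^*(U)$.

Let $T\subset G$ be the diagonal torus. We write its characters additively and identify them with their first Chern classes. The standard characters are $t_1,t_2$. Apart from functoriality, we use the following basic facts of equivariant intersection theory [EG].

* **Rings of a point.** We have $A_T^*=S:=\mathbb Z[t_1,t_2]$ and $A_G^*=R$, with $c_1=t_1+t_2$ and $c_2=t_1t_2$.
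* **Homotopy invariance and excision.** A representation has the same equivariant Chow ring as a point. Restriction to an invariant open subset is surjective, and its kernel consists of the classes coming from the complement.
* **Classes of zero loci.** Suppose $m$ equivariant maps to one-dimensional representations $\chi_1,\dots,\chi_m$ cut out a subscheme of codimension $m$ in a representation. Then its class is $\chi_1\cdots\chi_m$.
* **Projective bundle formula.** The ring $A_T^*(U)$ is a free $A_G^*(U)$-module with basis $1,t_1$. This holds because $[U/T]$ is an affine line bundle over the projectivization of the standard rank two bundle on $[U/G]$.

In particular, $A_G^*(U)=R/I_G$ and $A_T^*(U)=S/I_T$ for homogeneous ideals $I_G$ and $I_T$ that vanish in degree 0. Since $S=R\oplus t_1R$, the last fact gives
$$
I_T=I_G\oplus t_1I_G,\qquad\text{while}\qquad JS=J\oplus t_1J. \tag{1}
$$
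So $I_G=J$ if and only if $I_T=JS$.

## 3. Proof of Theorem A

The torus acts on the monomial $x^{n-i}y^i$ with weight
$$
w_i=(i-g-2)t_1+(g-i)t_2 .
$$
Since $g$ is even, we can put
$$
u=\tfrac12w_0=-(\tfrac g2+1)t_1+\tfrac g2t_2,\qquad v=w_1=-(g+1)t_1+(g-1)t_2 .
$$
This change of variables has determinant 1, so $S=\mathbb Z[u,v]$. From $w_i=w_0+i(w_1-w_0)$ and $-2c_1=w_0+w_n$ we get
$$
w_i=iv-2(i-1)u,\qquad \delta=n(n-1)\,v-2(n-1)(n-2)\,u. \tag{2}
$$

### Step 1. Two relations

The discriminant has degree $2n-2$ and satisfies $\operatorname{disc}(f\circ A)=\det(A)^{n(n-1)}\operatorname{disc}(f)$. Hence
$$
\operatorname{disc}(A\cdot f)=\det(A)^{-2(n-1)}\operatorname{disc}(f).
$$
Its divisor therefore has class $\delta$, so $\delta\in I_T$.

The subspace $\{a_0=a_1=0\}$ consists of the forms divisible by $y^2$, so it lies in $\Delta$. Its class $w_0w_1=2uv$ therefore lies in $I_T$.

Expanding in $t_1,t_2$ gives $w_0w_1=q-t_1\delta$. Hence
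$$
JS=(\delta,\,2uv)\subseteq I_T. \tag{3}
$$

### Step 2. Four binomials

For $i\in\{0,1\}$ and $j\in\{n-1,n\}$, consider the smooth $T$-invariant variety
$$
W_{ij}=\{\alpha\,x^{n-i}y^i+\beta\,x^{n-j}y^j:\ \alpha\beta\ne0\}\subset V.
$$
Its elements are the forms $x^{n-j}y^i(\alpha x^{j-i}+\beta y^{j-i})$. They have distinct roots, because $i$ and $n-j$ are at most 1 and $j-i\in\{2g,\,2g+1,\,2g+2\}$ is nonzero in $k$. Thus $W_{ij}\subset U$. This is the only use of the hypothesis that $g(g+1)(2g+1)\neq0$ in $k$.

The variety $W_{ij}$ is a plane with its two coordinate axes removed, so excision gives $A_T^*(W_{ij})=S/(w_i,w_j)$. The map $S\to A_T^*(W_{ij})$ factors through $A_T^*(U)$. Hence $I_T$ is contained in each of the four ideals
$$
\begin{aligned}
(w_0,w_n)&=(2u,\ nv), &\qquad (w_1,w_n)&=(v,\ 2(n-1)u),\\
(w_0,w_{n-1})&=(2u,\ (n-1)v), & (w_1,w_{n-1})&=(v,\ 2(n-2)u).
\end{aligned}\tag{4}
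$$

### Step 3. There are no other relations

Let $F\in I_T$ be homogeneous of degree $d\ge1$. Since $n$ is even and consecutive integers are coprime, (4) shows that:

* every coefficient of $F$ is even, by the first ideal;
* the coefficient of $v^d$ is $n(n-1)s$ for some integer $s$, by the left column;
* the coefficient of $u^d$ is $-2(n-1)(n-2)r$ for some integer $r$, by the right column.

Suppose $d\ge2$. By (2), the polynomial
$$
F-(r\,u^{d-1}+s\,v^{d-1})\,\delta
$$
has even coefficients and contains neither $u^d$ nor $v^d$. It is therefore a multiple of $2uv$, so $F\in JS$.

Suppose $d=1$. Since $\Delta$ is an irreducible hypersurface, the degree one part of $I_T$ is $\mathbb Z\cdot[\Delta]$. In particular $\delta=m[\Delta]$ for some integer $m$. The coefficient of $v$ in $\delta$ is $n(n-1)$, and its coefficient in $[\Delta]$ is a multiple of $n(n-1)$. Hence $m=\pm1$, and again $F\in JS$.

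Thus $I_T=JS$, and (1) gives $I_G=J$. ∎

**Remark.** Over $\bar k$, the four families are $T$-orbits. They represent the curves $Y^2=X^{2g+2}+1$, $Y^2=X^{2g+1}+1$ (twice) and $Y^2=X^{2g+1}+X$. So the proof shows that, in degrees at least two, the Chow ring is detected by the automorphism groups of these three curves.

## 4. The excluded characteristics: proof of Theorem B

Statements (1), (2), (3) and the equalities of ideals in (4) hold in every odd characteristic. In particular $J\subseteq I_G$.

### Proof of B(1)

We exhibit a linear subspace of $\Delta$ whose class is not in $JS$. For sextics in characteristic 3, the same subspace appears in [Z, Introduction] as a source of an extra relation in $K$-theory.

By hypothesis, $p$ divides $j-i$ for some $i\in\{0,1\}$ and $j\in\{n-1,n\}$. Let $L\subset V$ be spanned by the monomials $x^{n-l}y^l$ with $l\equiv i\pmod p$. Every element of $L$ has the form $x^{n-j}y^i\,h(x^p,y^p)$, where $h$ is a form of degree $(j-i)/p\ge1$. Over an algebraically closed field the last factor is a $p$-th power. Hence $L\subset\Delta$, and
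$$
[L]=\prod_{l\not\equiv i\ (\mathrm{mod}\ p)}w_l\ \in I_T .
$$

Define $\psi:S\to\mathbb F_p[z]$ by $\psi(u)=-iz/2$ and $\psi(v)=(1-i)z$. Then $\psi(w_l)=(l-i)z$ for all $l$. So $\psi$ kills $w_i$ and $w_j$, but not $[L]$. By (2) and (4), both $\delta$ and $2uv$ lie in $(w_i,w_j)$, so $\psi$ kills $JS$.

Therefore $I_T\ne JS$, and $A^*(\mathcal H_g)$ is a proper quotient of $R/J$. A Noetherian ring is never isomorphic to a proper quotient of itself. ∎

### Proof of B(2)

Now $p=2g+1=n-1\ge5$.

**(a) For each $d\ge1$, the group $(I_G)_d$ is either $J_d$ or $J_d+\mathbb Z\cdot2c_1^d$.**

The families $W_{0,n}$ and $W_{1,n-1}$ still lie in $U$. So a homogeneous $F\in I_G$ of degree $d$ has even coefficients in $u,v$, its $v^d$-coefficient is divisible by $n$, and its $u^d$-coefficient is divisible by $2(n-2)$.

If $d\ge2$, apply the subtraction of Step 3 with $-2c_1=nv-2(n-2)u$ in place of $\delta$. It gives
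$$
F\in(2c_1,2uv)S\cap R=(2c_1,q)S\cap R=(2c_1,q)R .
$$
If $d=1$, then $F$ is an even multiple of $c_1$. Thus $J\subseteq I_G\subseteq(2c_1,q)$.

The $R$-module $(2c_1,q)/J$ is generated by $2c_1$ and is killed by $p$ and $q$. The coefficient of $c_2$ in $q$ is $1-p^2$, so $R/(p,q)=\mathbb F_p[c_1]$. The degree $d$ part of $(2c_1,q)/J$ is therefore spanned over $\mathbb F_p$ by $2c_1^d$. This proves (a).

**(b) We have $2c_1^{p-1}\in I_G$.**

Let $Q\subset V$ be the complete intersection
$$
a_2=\dots=a_{p-1}=0,\qquad a_0a_{p+1}-a_1a_p=0 .
$$
Its geometric points are the forms $(\alpha x+\beta y)(\gamma x^p+\varepsilon y^p)$, so $Q\subset\Delta$. This locus contains Tarini's example $x(x^p+ty^p)$ from [CL]. Its class is
$$
[Q]=(w_0+w_{p+1})\,w_2\cdots w_{p-1}\equiv(p+1)\,(p-1)!\;v^{p-1}\pmod u .
$$
So $[Q]\notin(p,u)$, whereas $JS\subset(p,u)$. By (1), the ideals $I_G$ and $J$ differ in degree $p-1$ or $p-2$. In either case (a) gives $2c_1^{p-1}\in I_G$.

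**(c) We have $2c_1^d\notin I_G$ for $1\le d<p-1$.**

Let $M=\{a_0=1\}\subset V$, regarded as the space of monic polynomials of degree $n$ in $x$, and put $D=M\cap\Delta$. The subtorus $H=\ker u\cong\mathbb G_m$ acts on $M$ with weights $1,\dots,n$, and $A_H^*(M)=\mathbb Z[v]$.

The class $2c_1^d$ restricts to $2(-g-1)^dv^d$, whose coefficient is prime to $p$. If $2c_1^d$ lay in $I_G$, this restriction would vanish on $M\smallsetminus D$, and so would come from $D$. It therefore suffices to show that every class in $A_H^d(M)$ coming from $D$ is divisible by $p$.

Let $M'$ be the space of pairs $(\alpha,h)$, with $\alpha\in\mathbb A^1$ and $h$ monic of degree $n-2$. Give it the weights $1;\,1,\dots,n-2$. The map
$$
\pi:M'\to M,\qquad(\alpha,h)\mapsto(x-\alpha)^2h
$$
is finite and equivariant. It pushes the class $(n-2)!\,v^{n-1}$ of the origin of $M'$ to the class $n!\,v^n$ of the origin of $M$. By the projection formula, $\pi_*1=n(n-1)v$. Since $A_H^*(M')=\mathbb Z[v]$, the image of $\pi_*$ lies in $p\,\mathbb Z[v]$.

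Let $K\supseteq k$ be a field, and let $f$ be a $K$-point of $D\smallsetminus Q$. Choose a multiple root $\alpha$ of $f$, with minimal polynomial $\mu$ over $K$. If $\mu$ were inseparable, then $\deg\mu\le p+1$ would force $\mu=x^p-c$, and $f$ would lie in $Q$. So $\mu$ is separable, $\mu^2$ divides $f$, and $\deg\mu\le(p+1)/2<p$. Thus the fibre of $\pi$ over $f$ has a closed point of degree prime to $p$.

For an $H$-scheme $X$, write $X_H=(X\times(\mathbb A^N\smallsetminus0))/H$, where $H$ acts on $\mathbb A^N$ by scalars and $N>d$. By definition, the classes in $A^d_H(M)$ coming from $D$ are generated by the classes of subvarieties $Y\subset D_H$ of codimension $d$ in $M_H$.

The locus $Q\cap M$ has codimension $p-1>d$ in $M$, so such a $Y$ is not contained in $(Q\cap M)_H$. Since $H$-torsors over a field are trivial, the fibre of $M'_H\to M_H$ over the generic point of $Y$ is the fibre of $\pi$ over a $k(Y)$-point of $D\smallsetminus Q$. It therefore has a closed point of degree $e$ prime to $p$. The closure $Y'$ of that point in $M'_H$ satisfies $\pi_*[Y']=e[Y]$. Hence $e[Y]\in p\,\mathbb Z[v]$, and so $[Y]\in p\,\mathbb Z[v]$. This proves (c).

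Together, (a), (b) and (c) give $I_G=J+(2c_1^{p-1})=(\delta,\,q,\,2c_1^{2g})$. ∎
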